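\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\defn}{\textbf}
\newcommand{\pparagraph}[1]{\medskip\noindent\textbf{#1}~}

\title{A Short Proof of the Threshold for Perfect Stable Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Potukuchi and Singh (2024) determined how long random preference lists must be for a stable matching to cover the short side of a market. With $n$ jobs and $n(1+\alpha)$ candidates, where $\alpha=o(1)$, the threshold is $\ln n\cdot\ln\frac{1+\alpha}{\alpha+1/(n(1+\alpha))}$. In a balanced market this is $\ln^2 n$.

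We give a short and elementary proof of their theorem. For the lower bound we add one job to the market and use symmetry. For the upper bound we set one job aside and take a union bound. The same proof covers every bounded imbalance $\alpha$, and it gives a polynomially small failure probability on both sides of the threshold.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In a two-sided matching market, candidates and jobs rank one another. A matching is \defn{stable} if no candidate and job would both gain by leaving their assignments for each other. Gale and Shapley~\cite{GS62} showed that a stable matching always exists. When agents rank only a few partners, however, stability can leave jobs vacant even though some other matching fills them all.

Random preferences, studied since Wilson~\cite{Wil72} and Knuth~\cite{Knu76}, give a way to measure this loss.

\subsection{Our Results}
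Call a matching \defn{perfect} if it covers the short side of the market, which we take to be the jobs. We revisit the following question.
\begin{quote}
\emph{How many random partners must an agent rank before stable matchings become perfect?}
\end{quote}
Potukuchi and Singh~\cite{PS24} answered it, settling a conjecture of Kanoria, Min and Qian~\cite{KMQ21}.

\begin{theorem*}[Informal]
With $n$ jobs and $n+k$ candidates, where $k=o(n)$, stable matchings switch from imperfect to perfect when the list length passes $(1+o(1))\ln n\cdot\ln\frac{n}{k+1}$.
\end{theorem*}

Our contribution is a simpler proof. It needs two classical facts about stable matchings, the splitting property of the Poisson distribution, and the inequalities of Markov and Chebyshev.

\subsection{Background on Stable Matchings}
In the \defn{deferred-acceptance (DA) algorithm}~\cite{GS62,MW71}, one side proposes. A proposer who is not currently held tries the next entry of their list. The receiver holds the best proposal seen so far and rejects the others. The algorithm stops when every proposer is held or has run out of entries, and the held proposals form a stable matching.

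All stable matchings of a market cover the same agents (the Lone Wolf Theorem). One run of DA therefore decides whether all of them are perfect or none is.

\subsection{Model and Formal Statement of Results}
We use the model $M_{n,d,\alpha}$ of~\cite{PS24}. It has a set $\cJ$ of $n$ jobs and a set $\cC$ of $m=n(1+\alpha)$ candidates, where $\alpha\ge0$. Each job--candidate pair is an edge with probability $p=d/n$, independently. Given the graph, the agents order their neighbors independently and uniformly at random. Put
\[
L=\ln\frac{1+\alpha}{\alpha+1/m},\qquad d_0=L\ln n .
\]

\begin{theorem}\label{thm:main}
Let $0\le\alpha=O(1)$ and $1\le d\le n$, and fix $0<\epsilon<1$. With probability $1-O(n^{-\epsilon/3})$,
\begin{enumerate}
\item if $d\ge(1+\epsilon)d_0$, then every stable matching of $M_{n,d,\alpha}$ is perfect, and
\item if $d\le(1-\epsilon)d_0$, then no stable matching of $M_{n,d,\alpha}$ is perfect.
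\end{enumerate}
\end{theorem}

The main theorem of~\cite{PS24} (Theorem~2 there) is the case $\alpha=o(1)$, stated with probability $1-o(1)$. Their Theorem~1 is the case $\alpha=0$, where $d_0=\ln^2 n$. We do not revisit their separate result on expected ranks.

\pparagraph{Lists of fixed length.}
In the variant $M^{\cC}_{n,d,\alpha}$, each candidate independently lists exactly $d$ uniformly random jobs in random order, and each job randomly orders the candidates who listed it. The variant $M^{\cJ}_{n,d,\alpha}$ swaps the roles of the two sides. The conjecture in~\cite{KMQ21} concerns lists of fixed length, so we also record the following consequence.

\begin{corollary}\label{cor:fixed}
If $\alpha=o(1)$, then both parts of Theorem~\ref{thm:main} hold with probability $1-o(1)$ in $M^{\cC}_{n,d,\alpha}$ and in $M^{\cJ}_{n,d,\alpha}$.
\end{corollary}

\subsection{Technical Contributions}
The proof in~\cite{PS24} runs candidate-proposing DA on $M^{\cC}$ and job-proposing DA on $M^{\cJ}$. It follows rejection chains by means of a multi-round game, controls acceptance probabilities with McDiarmid's inequality, and then transfers both bounds to $M_{n,d,\alpha}$. We run only job-proposing DA, directly on $M_{n,d,\alpha}$, and never follow a rejection chain. Two ideas make this possible.

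First, we find the lower bound without locating an unmatched job. Among $n+1$ exchangeable jobs, a given one is the \emph{only} unmatched job with probability at most $1/(n+1)$. A market that often had a perfect stable matching below the threshold would violate this bound once a job was added (Lemma~\ref{lem:extra}).

Second, a job's proposals influence which jobs propose later, but not the law of the sequence of proposals that the other jobs make, provided repeats are allowed. That sequence, suitably extended, is independent of the job's own list (Lemma~\ref{lem:pool}). This reduces the upper bound to the expectation of a product of independent variables.

\subsection{Additional Related Work}
Several of our ingredients are old. Allowing repeated proposals, so that DA becomes coupon collecting, is due to Wilson~\cite{Wil72} and Knuth~\cite{Knu76}, and this comparison is also central to~\cite{PS24}. Encoding preferences by uniform scores, which leads to product formulas for stability, follows Knuth~\cite{Knu76} and Pittel~\cite{Pit89}. Describing a stable matching by cutoffs is standard; see Azevedo and Leshno~\cite{AL16}. Cutoffs on a Poisson tree describe the limit for bounded average degree~\cite{AH26}. Altering a single agent and invoking the Lone Wolf Theorem is the method of Immorlica and Mahdian~\cite{IM05}. Cai and Thomas~\cite{CT22} used it to simplify the short-side advantage theorem of~\cite{AKL17}, and our lower bound is in the same spirit.

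For complete balanced markets, Pittel~\cite{Pit92} showed that the worst rank obtained by a proposer has order $\ln^2 n$. More recently he analyzed $M_{n,d,0}$ through Knuth's integral formula~\cite{Pit24}. That work gives another proof of the balanced lower bound, with a finer error term, and an upper bound with constant $9/4$ in place of $1$. Allman, Ashlagi, Saberi and Yu~\cite{AASY} prove a related bound on the worst short-side rank in slightly unbalanced markets, with leading constant $2+\epsilon$.

\subsection{Organization}
Section~\ref{sec:prelim} builds the market from decks of random cards. Section~\ref{sec:threshold} proves Theorem~\ref{thm:main}, and Section~\ref{sec:fixed} deduces Corollary~\ref{cor:fixed}.

\section{Preliminaries}\label{sec:prelim}

\pparagraph{Stable matchings.}
Every agent prefers any neighbor to being unmatched. An edge \defn{blocks} a matching if both of its ends strictly prefer it to their assignments. A matching is stable if no edge blocks it. These are the only facts about stable matchings that we import.

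\begin{theorem}[\cite{GS62,MW71,GS85}]\label{thm:classical}
In any finite bipartite market where agents strictly rank their neighbors:
\begin{enumerate}
\item DA ends with a stable matching, whichever side proposes and in whatever order.
\item \textup{(Lone Wolf Theorem)} All stable matchings leave the same agents unmatched.
\end{enumerate}
\end{theorem}

Let $\cP$ be the event that some, and hence every, stable matching is perfect. If $p=1$ then $\cP$ always holds, since an unmatched job and an unmatched candidate would block. So we assume $p<1$.

\pparagraph{Notation.}
Throughout, $n$ is large and $\delta\in(0,1)$ is fixed. Implied constants may depend on $\delta$ and on the bound for $\alpha$. Let $k=m-n$ and $K=me^{-L}=k+n/m$. Then
\begin{equation}\label{eq:K}
K\ge1\qquad\text{and}\qquad k<K\le k+1 .
\end{equation}
Since $m=O(n)$, it follows that $L$ is bounded away from $0$ and that $L=O(\ln n)$.

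\pparagraph{Decks.}
A \defn{card} is a uniformly random pair $(c,y)\in\cC\times[0,1]$. It \defn{names} the candidate $c$ and has \defn{score} $y$. A \defn{$t$-deck} is a sequence of independent cards whose length is an independent Poisson variable of mean $mt$.

By Poisson splitting, the scores on the cards naming $c$ form a Poisson process of rate $t$ on $[0,1]$, independently for different $c$. Let $z_c$ be the least of these scores, or $1$ if there is none. We call the $z_c$ the \defn{minima} of the deck. They are independent, and
\begin{equation}\label{eq:z}
\E z_c=\int_0^1e^{-ty}\,dy=\frac{1-e^{-t}}{t}.
\end{equation}
The next lemma is the coupon collector's estimate: a $t$-deck first names $n$ candidates at $t\approx L$.

\begin{lemma}\label{lem:coupon}
With probability $1-O(n^{-\delta})$, a $(1+\delta)L$-deck names at least $n$ distinct candidates, and a $(1-\delta)L$-deck names fewer than $n$.
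\end{lemma}

\begin{proof}
For $t=(1\pm\delta)L$, the number $U$ of unnamed candidates is binomial with mean $\nu=me^{-t}=Ke^{\mp\delta L}$ and variance at most $\nu$. Failure means $U\ge k+1$ in the first case and $U\le k$ in the second. By~\eqref{eq:K}, either forces $|U-\nu|\ge|K-\nu|$. In both cases Chebyshev's inequality bounds the probability by
\[
\frac{\nu}{(K-\nu)^2}=\frac{e^{-\delta L}}{K(1-e^{-\delta L})^2}=\frac{m^{-\delta}K^{\delta-1}}{(1-e^{-\delta L})^2}=O(n^{-\delta}).\qedhere
\]
\end{proof}

\pparagraph{Dealing the market.}
Define $\lambda$ by $1-e^{-\lambda}=p$, and give each job an independent $\lambda$-deck. If the deck of $j$ names $c$, then $jc$ is an edge, and its score is that of the first card naming $c$ in this deck. Later cards naming $c$ in the same deck are \defn{repeats}. A job ranks its neighbors in order of first appearance. A candidate ranks its edges by score, with lower scores preferred. Almost surely all scores are distinct and less than $1$.

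The edges are present independently with probability $p$. Given the graph, the jobs' rankings are independent and uniform by symmetry. Given these too, the edge scores are independent and uniform. The market therefore has the law of $M_{n,d,\alpha}$.

Say that a job $j$ \defn{misses} a vector $x\in[0,1]^{\cC}$ if it has no edge $jc$ of score less than $x_c$. If $x$ is independent of the deck of $j$, then
\begin{equation}\label{eq:miss}
\Pr(j\text{ misses }x\mid x)=\prod_{c\in\cC}(1-px_c).
\end{equation}

\pparagraph{Deferred acceptance.}
While some job is not held and has cards left, the first such job in a fixed order \defn{draws} its next card. A repeat is ignored. Any other card is a proposal to the candidate it names. This is job-proposing DA. Let $\mu$ be its output and $\tau$ the number of cards drawn. The \defn{cutoff} $y_c$ is the least score among the proposals that $c$ receives, or $1$ if there is none. Thus a matched candidate $c$ has an edge of score $y_c$ in $\mu$.

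A candidate holds a job from the moment a drawn card first names that candidate. So the number of held jobs always equals the number of candidates named so far, which gives the following.

\begin{observation}\label{obs:stop}
The event $\cP$ holds if and only if the drawn cards name $n$ distinct candidates. No card is drawn after the $n$th candidate is named.
\end{observation}

\subsection{Pooling the Cards}
Fix $t>0$, and let $N$ be a Poisson variable of mean $mt$, independent of everything else. For $A\subseteq\cJ$, list the cards drawn by the jobs of $A$ in the order they are drawn, repeats included. Extend the list forever with fresh independent cards, and let $D_A$ consist of its first $N$ entries.

\begin{lemma}[Pooling Lemma]\label{lem:pool}
For each fixed $A$, the sequence $D_A$ is a $t$-deck, and it is independent of the decks of the jobs outside $A$.
\end{lemma}

\begin{proof}
Condition on $N$, on the lengths of all the jobs' decks, and on the decks of the jobs outside $A$. Reveal the other cards only as they are drawn. The cards revealed so far determine whether a job of $A$ draws again, and if so which job. The next entry of the list is therefore a card not yet looked at, taken from a deck or from the fresh supply. Either way it is uniform given the earlier entries. So the list consists of independent uniform cards, whatever values we conditioned on.
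\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:threshold}

We treat the two sides of the threshold separately.

\begin{theorem}\label{thm:lower}
If $d\le(1-\delta)^2d_0$, then $\Pr(\cP)=O(n^{-\delta})$.
\end{theorem}

\begin{theorem}\label{thm:upper}
If $d\ge(1+\delta)^2d_0$, then $\Pr(\overline{\cP})=O(n^{-\delta})$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\delta=\epsilon/3$, so that $1-\epsilon\le(1-\delta)^2$ and $(1+\delta)^2\le1+\epsilon$.
\end{proof}

\subsection{High-Level Overview}
Filling every job takes about an $L$-deck's worth of cards. By~\eqref{eq:z}, the minima of such a deck add up to about $n/L$. By~\eqref{eq:miss}, an independent job misses them with probability about $e^{-d/L}$. This equals $1/n$ when $d=d_0$.

\pparagraph{Lower bound.}
For smaller $d$, a job added to a market with a perfect stable matching would be the only unmatched job with probability far above $1/n$. Symmetry forbids this.

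\pparagraph{Upper bound.}
For larger $d$, an unmatched job must miss the minima of the cards drawn by the others. This has probability far below $1/n$, so a union bound applies.

\subsection{Lower Bound: Proof of Theorem~\ref{thm:lower}}

\begin{lemma}[One More Job]\label{lem:extra}
$\displaystyle\E\Big[\mathbf 1_{\cP}\prod_{c\in\cC}(1-py_c)\Big]\le\frac1{n+1}$.
\end{lemma}

\begin{proof}
Add a job $j^*$ with its own independent $\lambda$-deck, keeping $\mu$ and $y$ as computed in the original market. By~\eqref{eq:miss}, the left side is the probability that $\cP$ holds and $j^*$ misses $y$. On this event no edge at $j^*$ blocks $\mu$, so $\mu$ is stable in the enlarged market, and $j^*$ is the only job it leaves unmatched. By the Lone Wolf Theorem, $j^*$ is then the only unmatched job in every stable matching of the enlarged market. At most one of the $n+1$ jobs can have this property, and by symmetry they are all equally likely to have it.
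\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $t=(1-\delta)L$, so that $d/t\le(1-\delta)\ln n$. Here $d=O(\ln^2n)$, so $\lambda=p+O(p^2)$. Let $z$ be the minima of the $t$-deck $D_{\cJ}$, and let $R$ be the total number of repeats in the jobs' decks. Let $\cG$ be the event that
\[
\text{(a) $D_{\cJ}$ names fewer than $n$ candidates,}\quad
\text{(b) }\lambda\sum_cz_c\le(1-\delta)\ln n+1,\quad
\text{(c) }\lambda R\le1 .
\]
Each condition fails with probability $O(n^{-\delta})$:
\begin{enumerate}
\item[(a)] This is Lemma~\ref{lem:coupon}.
\item[(b)] We have $me^{-t}>K>k$, so $m(1-e^{-t})\le n$. By~\eqref{eq:z}, the mean of $\lambda\sum_cz_c$ is at most $\lambda n/t\le(1-\delta)\ln n+o(1)$. Its variance is at most $m\lambda^2=O(d^2/n)$. Apply Chebyshev's inequality.
\item[(c)] The number of repeats is the number of cards minus the number of edges. Hence $\E[\lambda R]=\lambda mn(\lambda-p)=O(d^3/n)$. Apply Markov's inequality.
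\end{enumerate}

Suppose that $\cP$ and $\cG$ both hold. The drawn cards name $n$ candidates, while $D_{\cJ}$ names fewer. Both are initial segments of the same list, so every card of $D_{\cJ}$ was drawn. Therefore $y_c\le z_c$ unless some repeat names $c$, and so $\sum_cy_c\le\sum_cz_c+R$. Since $1-px\ge(1-p)^x=e^{-\lambda x}$ for $x\in[0,1]$, conditions (b) and (c) give
\[
\prod_c(1-py_c)\ge\exp\Big(-\lambda\sum_cz_c-\lambda R\Big)\ge e^{-2}n^{\delta-1}.
\]
Lemma~\ref{lem:extra} now yields $\Pr(\cP\cap\cG)\le e^2n^{-\delta}$. Adding $\Pr(\overline{\cG})=O(n^{-\delta})$ completes the proof.
\end{proof}

\subsection{Upper Bound: Proof of Theorem~\ref{thm:upper}}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $t=(1+\delta)L$, so that $d/t\ge(1+\delta)\ln n$. If $\tau>N$, then $D_{\cJ}$ names fewer than $n$ candidates, by Observation~\ref{obs:stop}. So $\Pr(\tau>N)=O(n^{-\delta})$ by Lemmas~\ref{lem:coupon} and~\ref{lem:pool}.

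Fix a job $j$, and let $z$ be the minima of $D_{\cJ\setminus\{j\}}$. Suppose that $\tau\le N$ and $j$ is unmatched. Then every neighbor $c$ of $j$ rejected $j$ for a lower-scoring card of another job. That card belongs to $D_{\cJ\setminus\{j\}}$, because at most $N$ cards were drawn. Hence $j$ misses $z$. By Lemma~\ref{lem:pool}, the $z_c$ are independent of each other and of the deck of $j$. So~\eqref{eq:miss} and~\eqref{eq:z} give
\[
\Pr(j\text{ is unmatched},\ \tau\le N)\le\E\prod_c(1-pz_c)=\Big(1-p\,\frac{1-e^{-t}}t\Big)^m\le\exp\Big(-\frac dt\cdot\frac{m(1-e^{-t})}n\Big).
\]
By~\eqref{eq:K}, $m(1-e^{-t})\ge m-K\ge n-1$, so the right side is at most $n^{-(1+\delta)(1-1/n)}=O(n^{-1-\delta})$. Summing over the $n$ jobs and adding $\Pr(\tau>N)$ gives $\Pr(\overline{\cP})=O(n^{-\delta})$.
\end{proof}

\section{Lists of Fixed Length: Proof of Corollary~\ref{cor:fixed}}\label{sec:fixed}

This section is not needed for Theorem~\ref{thm:main}. It uses the sandwiching idea of~\cite{PS24}, which we prove in the form required.

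\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
Give every agent an independent uniform ranking of the whole opposite side. Each agent $a$ on the listing side keeps its top $\ell_a$ entries, and these define the edges. Taking $\ell_a=d$ gives the fixed-length model. Taking independent $\ell_a\sim\operatorname{Bin}(s,d'/n)$, where $s\in\{n,m\}$ is the size of the opposite side, gives $M_{n,d',\alpha}$.

Increasing the $\ell_a$ preserves $\cP$. To see this, let the listing side propose. A run of DA on the shorter lists is the beginning of a run on the longer lists. Suppose it matches every job. If the jobs are proposing, the longer run ends there. If the candidates are proposing, each job continues to hold some proposal until the end.

Take $d'=(1+\epsilon/2)d_0$ for part~(1) and $d'=(1-\epsilon/2)d_0$ for part~(2). Since $\alpha=o(1)$, each binomial length has mean $(1+o(1))d'$, and $d_0/\ln n=L\to\infty$. By the Chernoff bound, $\Pr(|\ell_a-d'|>\epsilon d_0/2)=e^{-\Omega(d_0)}=o(1/n)$. So with probability $1-o(1)$, all binomial lengths are at most $d$ in part~(1) and at least $d$ in part~(2). Now apply Theorem~\ref{thm:main} to $M_{n,d',\alpha}$, with $\epsilon/2$ in place of $\epsilon$.
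\end{proof}

\section{Conclusion}

The proof explains the two factors in $d_0=L\ln n$. The factor $L$ is the coupon collector's time to reach $n$ of the $m$ candidates. The factor $\ln n$ comes from comparing one job's chance of failure with $1/n$, by symmetry in one direction and by a union bound in the other. The symmetry step needs the jobs to be exchangeable, and it would be interesting to find a substitute for markets whose jobs differ in popularity.

\begin{thebibliography}{99}

\bibitem{AH26} V.~H. Aguiar and D.~Hong. The attention cost of stable matching. arXiv:2609.09693, 2026.

\bibitem{AASY} M.~Allman, I.~Ashlagi, A.~Saberi and S.~H. Yu. From signaling to interviews in random matching markets. arXiv:2501.14159.

\bibitem{AKL17} I.~Ashlagi, Y.~Kanoria and J.~D. Leshno. Unbalanced random matching markets: The stark effect of competition. \emph{J. Polit. Econ.} 125 (2017), 69--98.

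\bibitem{AL16} E.~M. Azevedo and J.~D. Leshno. A supply and demand framework for two-sided matching markets. \emph{J. Polit. Econ.} 124 (2016), 1235--1268.

\bibitem{CT22} L.~Cai and C.~Thomas. The short-side advantage in random matching markets. \emph{SOSA} 2022. arXiv:1910.04406.

\bibitem{GS62} D.~Gale and L.~S. Shapley. College admissions and the stability of marriage. \emph{Amer. Math. Monthly} 69 (1962), 9--15.

\bibitem{GS85} D.~Gale and M.~Sotomayor. Some remarks on the stable matching problem. \emph{Discrete Appl. Math.} 11 (1985), 223--232.

\bibitem{IM05} N.~Immorlica and M.~Mahdian. Marriage, honesty, and stability. \emph{SODA} 2005, 53--62.

\bibitem{KMQ21} Y.~Kanoria, S.~Min and P.~Qian. The competition for partners in matching markets. arXiv:2006.14653. Preliminary version in \emph{SODA} 2021.

\bibitem{Knu76} D.~E. Knuth. \emph{Mariages stables et leurs relations avec d'autres probl\`emes combinatoires}. Presses de l'Universit\'e de Montr\'eal, 1976.

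\bibitem{MW71} D.~G. McVitie and L.~B. Wilson. The stable marriage problem. \emph{Comm. ACM} 14 (1971), 486--490.

\bibitem{Pit89} B.~Pittel. The average number of stable matchings. \emph{SIAM J. Discrete Math.} 2 (1989), 530--549.

\bibitem{Pit92} B.~Pittel. On likely solutions of a stable marriage problem. \emph{Ann. Appl. Probab.} 2 (1992), 358--401.

\bibitem{Pit24} B.~Pittel. On constrained matchings, stable under random preferences. arXiv:2406.10319, 2024.

\bibitem{PS24} A.~Potukuchi and S.~Singh. Unbalanced random matching markets with partial preferences. arXiv:2402.09667, 2024.

\bibitem{Wil72} L.~B. Wilson. An analysis of the stable marriage assignment algorithm. \emph{BIT} 12 (1972), 569--575.

\end{thebibliography}

\end{document}
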